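\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pto}{\overset{p}{\longrightarrow}}
\newcommand{\dto}{\overset{d}{\longrightarrow}}
\DeclareMathOperator*{\med}{med}

\begin{document}

\begin{center}
{\Large\bf Uniform Inference for the Offspring Mean of\\[1mm]
Branching Processes with Immigration}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textit{Abstract.} We construct a confidence interval for the offspring mean of a Galton-Watson process with immigration from its first $n$ generation sizes. The level is asymptotically exact, uniformly through the subcritical, critical and supercritical cases. The length has the order of the error of the sample mean computed from the whole family tree. The offspring law may have infinite variance: it lies in the normal domain of attraction of a stable law with unknown index in $(1,2]$, and the unknown immigration law has no heavier tail. For finite variances we obtain a studentized estimator that is uniformly asymptotically normal. This solves, for the offspring mean and a fixed sample size, the problem of unified inference considered by Heyde and Seneta and by Wei and Winnicki.

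\medskip
\noindent\textit{Key words.} Branching process with immigration; uniform inference; nearly critical process; infinite variance; stable law; optimal rate

\medskip
\noindent\textit{AMS subject classifications.} Primary 60J80, 62M05; secondary 60F05, 62G15.

\section{Introduction}

A \textit{Galton-Watson branching process with immigration} (GWI-process) is given by
\begin{equation}\label{GWI}
y_k=\sum_{j=1}^{y_{k-1}}\xi(k,j)+\eta(k),\quad k\ge1,\qquad y_0=0.
\end{equation}
Here the $\xi(k,j)$ and $\eta(k)$ are independent copies of nonnegative integer-valued variables $\xi$ and $\eta$, with generating functions $g$ and $h$. Put $m=\E\xi$ and $\omega=\E\eta$. The process is \textit{subcritical}, \textit{critical} or \textit{supercritical} according as $m<1$, $m=1$ or $m>1$. We observe only $y_1,\dots,y_n$ and want a confidence interval for $m$.

Heyde and Seneta \cite{HS72,HS74} studied the estimation of $m$ and $\omega$, and drew attention to the lack of a method that can be used without knowing which case one is in. Wei and Winnicki \cite{WW90} took up this problem. Their weighted least squares estimator of $m$ is consistent in all three cases, but its limit law is normal only for $m\ne1$. Sriram \cite{S94} found a family of further limit laws for $m=1+a/n$ and deduced that the usual bootstrap fails.

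Two remedies are known. Datta and Sriram \cite{DS95} modified the parametric bootstrap so that it is valid at each fixed $m$. Sequential sampling gives normal limits, uniformly over $m\le1$ in Sriram \textit{et al.}\ \cite{SBH91} and in each of the three cases in Qi and Reeves \cite{QR02}. The first remedy is a pointwise one, and the second requires an observer who is free to go on sampling. We know of no procedure with a given number of generations that has been shown to be valid uniformly in $m$. Recent work treats a nearly critical Poisson model with known $\omega$ \cite{BC24}, or inference on $\omega$ when $m=1$ \cite{L26a,L26b}. Uniform procedures do exist for linear autoregression; see \cite{M07,MP22}.

The results above concern finite variances. Isp\'any \textit{et al.}\ \cite{I05} considered nearly critical processes whose offspring variance tends to zero. Ma \cite{M09} extended their theory to infinite variances and found stable limits for the conditional least squares estimator (CLSE). Barczy \textit{et al.}\ \cite{B21} obtained another limit for subcritical processes with heavy-tailed immigration. Each of these laws applies in one regime and depends on unknown tail parameters.

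In this paper we give a procedure that needs no knowledge of the regime, of $\omega$, or of the tail parameters. Suppose that $\xi$ is in the normal domain of attraction of an $\alpha$-stable law, $1<\alpha\le2$, and that the tail of $\eta$ is no heavier, in the sense of condition (B) below. Let $N_n=y_0+\dots+y_{n-1}$ be the total number of parents. Our interval $C_n$ satisfies
\[
\P(m\in C_n)\longrightarrow1-\eps,\qquad |C_n|=O_p\big(N_n^{1/\alpha-1}\big),
\]
even when $m=m_n$ is an \textit{arbitrary} bounded sequence (Theorem \ref{main}). The same interval covers the stable example of \cite{M09}. For finite variances, the studentized estimator is asymptotically normal uniformly over nonparametric classes (Corollary \ref{normal}). No logarithmic factor is lost. Indeed, for every fixed process, for every sequence with $\alpha=2$, and whenever $m_n\le1+O(1/n)$, no valid interval has smaller order, even if the whole family tree is observed (Theorem \ref{lower}).

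Near $m=1$ the amount of information is random and depends on the estimation error. We remove this dependence by predictable weights which use a prescribed amount of information before time $n$. Fixing the information goes back to Lai and Siegmund \cite{LS83}, and Hadad \textit{et al.}\ \cite{H21} do so by weights within a finite horizon. Here there are three further difficulties. The scale of the noise must be estimated although its index is unknown. The mean $\omega$ must be eliminated, although at criticality its estimators may converge only logarithmically. Finally, for $\alpha<2$ a nearly critical process may begin to grow exponentially at a random time of order $n$, so part of the weight must be kept for the end.

Section 2 contains the conditions, some examples and two limit results. The estimator and the main theorems are in Section 3. All proofs are given in Section 4.

\medskip
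\noindent\textbf{Notation.} We write w.h.p.\ for ``with probability tending to one''. For nonnegative variables, $X_n\lesssim Y_n$ means $X_n=O_p(Y_n)$, and $X_n\asymp Y_n$ means that also $Y_n\lesssim X_n$. The symbol $\med$ denotes a median. For $1<\alpha\le2$ let
\[
\psi_\alpha(t)=\tfrac12|t|^\alpha\big(1-i\,\mathrm{sgn}(t)\tan(\pi\alpha/2)\big),
\]
and let $Z_\alpha,Z'_\alpha$ be independent with characteristic function $e^{-\psi_\alpha}$. Thus $Z_2$ is standard normal. Put $c_\alpha=\frac12\E|Z_2|^\alpha$. Throughout,
\[
r=[n/4],\qquad\Lambda=(\log n)^2,\qquad\lambda=\log\log n .
\]

\section{Limit theorems and examples}

For each $n$ consider a process \eqref{GWI} with offspring and immigration variables $\xi_n,\eta_n$ and means $m_n,\omega_n$. We call the sequence \textit{admissible} if the following conditions hold for some $\alpha\in(1,2]$ and $\gamma,\varpi\ge0$:
\begin{itemize}
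\item[(A)] $m_n$ is bounded, and $\omega_n$ has a limit in $(0,\infty)$;
\item[(B)] for every real sequence $t_n\to0$,
\[
\log\E e^{it_n(\xi_n-m_n)}=-\kappa_n(\gamma+o(1))\psi_\alpha(t_n),\qquad
\log\E e^{it_n(\eta_n-\omega_n)}=-(\varpi+o(1))\psi_\alpha(t_n);
\]
\item[(C)] one of the following holds:

(C1) $\kappa_n=1$ and $\gamma>0$;

(C2) $\kappa_n=1/n$, $\varpi>0$, and $n(m_n-1)$ is bounded.
\end{itemize}
The main case is (C1), in which nothing more is asked of $m_n$.

\begin{example}\label{ex1}
Suppose that $\xi_n^2$ and $\eta_n^2$ are uniformly integrable, $\mathrm{var}\,\xi_n\to\gamma>0$, $\mathrm{var}\,\eta_n\to\varpi$, and $\omega_n$ has a positive limit. By Taylor's formula, (A), (B) and (C1) hold with $\alpha=2$.
\end{example}

\begin{example}
Let $1<\alpha<2$ and assume (A). Suppose that $x^\alpha\P(\xi_n>x)\to c>0$ and $x^\alpha\P(\eta_n>x)\to c'\ge0$ as $x\to\infty$, uniformly in $n$. Then (B) and (C1) follow from the formula $\E[e^{it\xi}-1-it\xi]=\int_0^\infty it(e^{itx}-1)\P(\xi>x)\,dx$.
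\end{example}

\begin{example}\label{ex3} (\cite{M09})
Let $g_n(s)=s+cn^{-1}(1-s)^\alpha$ and $h_n(s)=s+c'(1-s)^\alpha$, where $0<c,c'\le1/\alpha$. Then (A), (B) and (C2) hold with $(\gamma,\varpi)=2|\cos(\pi\alpha/2)|\,(c,c')$.
\end{example}

From now on the sequence is admissible, and the index $n$ is mostly omitted. Let $\F_k=\sigma(y_0,\dots,y_k)$ and
\begin{gather*}
x_k=y_{k-1},\qquad u_k=y_k-mx_k-\omega,\qquad v_k=\gamma\kappa x_k+\varpi,\qquad\bar v_k=\kappa x_k+1,\\
N_k=\sum_{j=1}^kx_j,\qquad S_k=\sum_{j=1}^ku_j,\qquad V_k=\sum_{j=1}^kv_j,\qquad\bar V_k=\sum_{j=1}^k\bar v_j.
\end{gather*}
The first result is a discrete form of the time change for stable integrals; compare \cite{RW86}.

\begin{lemma}\label{stable}
Let $E_n\in\F_r$ with $\liminf\P(E_n)>0$, and let $w_k$, $r<k\le n$, be predictable. Suppose that for some constants $c_\pm$ and $C$, conditionally on $E_n$,
\[
\max_k|w_k|\pto0,\qquad\sum_k(w_k^\pm)^\alpha v_k\pto c_\pm,\qquad\sum_k|w_k|^\alpha\bar v_k\le C\ \text{ w.h.p.}
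\]
Then, conditionally on $E_n$, $\sum_kw_ku_k\dto c_+^{1/\alpha}Z_\alpha-c_-^{1/\alpha}Z'_\alpha$.
\end{lemma}

To use this lemma we need estimates of $\alpha$ and of the scale $V_s^{1/\alpha}$. Let $\rho(z)=1-e^{-z^2/2}$. For a predictable sequence $f=(f_k)$ in $[0,1]$ and $\theta>0$, put
\[
G_s^f(\theta)=\inf_{m'\in\mathbb R,\ 0\le\omega'\le n}\ \sum_{k=1}^s\rho\big(\theta f_k(y_k-m'x_k-\omega')\big).
\]
This statistic is nondecreasing in $\theta$. Write $G_s$ when $f\equiv1$. Let $\theta_{s,j}=\inf\{\theta:G_s(\theta)\ge\Lambda^j\}$ for $j=1,2$, and define
\begin{equation}\label{scale}
\hat\alpha_s=\frac{\log\Lambda}{\log(\theta_{s,2}/\theta_{s,1})},\qquad
\hat\sigma_s=c_{\hat\alpha_s}^{-1/\hat\alpha_s}\,\frac{\theta_{s,2}}{\theta_{s,1}^2}.
\end{equation}
Every estimate of $\alpha$ in this paper is replaced by the nearest point of $[1+1/n,2]$. When \eqref{scale} is undefined we take $(\hat\alpha_s,\hat\sigma_s)=(2,1)$. The construction combines the S-estimators of \cite{RY84} with tail extrapolation in the spirit of \cite{W78}.

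\begin{theorem}\label{scalethm}
If $m_n\le1+n^{-(\alpha-1)/2}$, then
\[
\max_{r\le s\le n}\Big\{\lambda\,|\hat\alpha_s-\alpha|+\big|\hat\sigma_sV_s^{-1/\alpha}-1\big|\Big\}\pto0.
\]
\end{theorem}

\section{Asymptotic results for estimators}

We define an estimator $\hat m$, an index $\hat\alpha$ and two scales $D_+,D_-$. The first $r$ generations select one of three forms, according to the events
\[
E_1=\{y_r\le e^\Lambda,\ \hat\sigma_r\le n/\lambda\},\quad
E_2=\{y_r\le e^\Lambda,\ \hat\sigma_r>n/\lambda\},\quad
E_3=\{y_r>e^\Lambda\}.
\]
The selection need not be consistent. We shall prove that each form is valid along every sequence that selects it with non-vanishing probability.

\medskip
\noindent\textit{On $E_1$} we compare two groups of generations, as in Wald \cite{W40}. Put
\[
L=N_r/r,\qquad f^1_k=e^{-x_k/L}\mathbf 1_{\{r<k\le2r\}},\qquad f^2_k=\mathbf 1_{\{2r<k\le n\}}.
\]
Let $A_i=\sum_kf^i_k$, $\bar x_i=A_i^{-1}\sum_kf^i_kx_k$ and $\bar y_i=A_i^{-1}\sum_kf^i_ky_k$. Take $\hat\alpha=\hat\alpha_r$ and
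\[
\hat m=\frac{\bar y_2-\bar y_1}{\bar x_2-\bar x_1},\qquad
D_i=\frac{\hat\sigma_r\big(G_n^{f^i}(\theta_{r,1})/\Lambda\big)^{1/\hat\alpha}}{A_i(\bar x_2-\bar x_1)},\qquad(D_+,D_-)=(D_2,D_1).
\]

\noindent\textit{On $E_2$} we first estimate $\omega$ with the weights of \cite{WW90}. Let $n_0=[\exp\sqrt{\log n}\,]$ and
\[
\tilde\omega=\sum_{k=1}^{n_0}\frac{y_k-x_k}{1+x_k}\bigg/\sum_{k=1}^{n_0}\frac1{1+x_k}.
\]
Define the stopping time
\begin{equation}\label{tau}
\tau=\min\big\{k\ge2r:\ (n-k)y_k\le N_k\ \text{ and }\ n-k\le\max(n/\lambda,\sqrt{N_k})\big\}\le n.
\end{equation}
We use two \textit{stages}, $(s,t]=(r,2r]$ and $(s,t]=(\tau,n]$. For $k$ in a stage put
\begin{equation}\label{weights}
e_k=\Big(\frac{t-s}{t-k+1}\Big)^3,\qquad
w_k=\frac{e_k^{1/\hat\alpha_s}}{\hat\sigma_s}\,\mathbf 1\Big\{\sum_{s<j\le k}e_jx_j\le N_s\Big\},
\end{equation}
and put $w_k=0$ for all other $k$. Take $\hat\alpha=\hat\alpha_r$ and
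\[
\hat m=\frac{\sum_kw_k(y_k-\tilde\omega)}{\sum_kw_kx_k},\qquad D_+=\frac{2^{1/\hat\alpha}}{\sum_kw_kx_k},\qquad D_-=0.
\]

\noindent\textit{On $E_3$} we use the ratio estimator of Harris \cite{H48}. Put $N'=N_n-N_r$, $\hat m=\sum_{r<k\le n}y_k/N'$ and $\hat u_k=y_k-\hat mx_k$. Take $D_-=0$ and
\[
\hat\alpha=\frac{\log(y_{2r}/y_r)}{\log\med_{r<k\le2r}|\hat u_{k+r}/\hat u_k|},\qquad
D_+=\frac{\med_{r<k\le2r}\big\{|\hat u_k|(N'/x_k)^{1/\hat\alpha}\big\}}{N'\,\med|Z_{\hat\alpha}|}.
\]

If a formula is undefined or gives $D_+\le0$, set $(\hat m,\hat\alpha,D_+,D_-)=(1,2,1,0)$. Let $F_n$ be the distribution function of $D_+Z_{\hat\alpha}-D_-Z'_{\hat\alpha}$, the data being held fixed. For $0<\eps<1$ put
\[
C_n=\big[\hat m-F_n^{-1}(1-\eps/2),\ \hat m-F_n^{-1}(\eps/2)\big].
\]
This interval is a function of $y_1,\dots,y_n$ alone. Its length will be compared with
\[
R_n=(\kappa_nN_n)^{1/\alpha}/N_n.
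\]
Our main result is the following.

\begin{theorem}\label{main}
Along every admissible sequence, $F_n(\hat m-m_n)$ converges in distribution to the uniform law on $[0,1]$. In particular $\P(m_n\in C_n)\to1-\eps$. Moreover, $\hat\alpha\pto\alpha$ and
\[
|\hat m-m_n|+|C_n|+D_++D_-=O_p(R_n).
\]
\end{theorem}

\begin{corollary}\label{normal}
Let $\mathcal K$ be a class of pairs $(g,h)$ over which $\xi^2$ and $\eta^2$ are uniformly integrable, and $\mathrm{var}\,\xi$ and $\omega$ are bounded away from zero. Put $D=(D_+^2+D_-^2)^{1/2}$. Then
\[
\sup_{(g,h)\in\mathcal K}\ \sup_z\Big|\P\Big(\frac{\hat m-m}{D}\le z\Big)-\P(Z_2\le z)\Big|\longrightarrow0,
\]
and $\lim_{K\to\infty}\limsup_n\sup_{\mathcal K}\P(D\sqrt{N_n}>K)=0$.
\end{corollary}

The next theorem shows that the order $R_n$ is optimal.

\begin{theorem}\label{lower}
Let $C'_n$ be intervals which may depend on all the variables $\xi(k,j)$, $j\le y_{k-1}$, and $\eta(k)$, for $k\le n$. Suppose that $\liminf\P(m_n\in C'_n)\ge1-\eps$ along every admissible sequence. Consider an admissible sequence with $\gamma>0$ such that $\alpha=2$, or $\limsup n(m_n-1)<\infty$, or $(g_n,h_n)$ does not depend on $n$. Then for any positive $\delta_n\to0$,
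\[
\limsup_n\P\big(|C'_n|\le\delta_nR_n\big)\le2\eps.
\]
\end{theorem}

\begin{remark}
(i) For a fixed process satisfying (C1), $R_n$ has order $n^{1/\alpha-1}$, $n^{1-\alpha}$ or $m^{-n(1-1/\alpha)}$ according as $m<1$, $m=1$ or $m>1$. In Example \ref{ex3} it has order $n^{1/\alpha-2}$, which is the order found for the CLSE in \cite{M09}. These orders are obtained in the proof of Theorem \ref{lower}.

(ii) Optimality refers to the order. We have not tried to optimize constants or finite-sample behavior. Non-constant slowly varying factors in the tails, which \cite{M09} allows, are not covered. Neither is immigration with a smaller tail index than the offspring, as in \cite{B21}.
\end{remark}

\section{Proof of main results}

The letters $c,C$ denote positive constants that do not depend on $n$, and inequalities are asserted for large $n$. All our statements may be checked along subsequences, so we pass to subsequences freely. Put $d=m-1$ and $\psi=\psi_\alpha$. We have
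\begin{equation}\label{identity}
y_k=\omega k+dN_k+S_k,\qquad N_{k+1}=N_k+y_k,\qquad\E y_k=\omega\sum_{j=0}^{k-1}m^j.
\end{equation}
By (B), as $n\to\infty$ and $t\to0$, uniformly in $k$ and in the value of $x_k$,
\begin{equation}\label{phi}
\phi_k(t):=\E[e^{itu_k}|\F_{k-1}]=\exp\{-(v_k+o(\bar v_k))\psi(t)\}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{stable}]
Work conditionally on $E_n$. Choose $\delta_n\to0$ such that $\max|w_k|\le\delta_n$ w.h.p. Set the weights to zero from the first $k$ at which $|w_k|>\delta_n$ or $\sum_{j\le k}|w_j|^\alpha\bar v_j>C$. The new weights are predictable and w.h.p.\ equal to the old ones. By \eqref{phi}, $\Pi=\prod_k\phi_k(tw_k)$ is bounded away from zero and converges in probability to $\exp\{-c_+\psi(t)-c_-\psi(-t)\}$. Since $\E[\Pi^{-1}\exp(it\sum w_ku_k)]=1$, bounded convergence gives the result.
\end{proof}

\begin{lemma}\label{ineq}
Let $\Upsilon(z)=\sqrt{1+z^2}-1$. Let $w_k\in[-1,1]$ be predictable, and put $M_k=\sum_{j\le k}w_ju_j$ and $Q_k=\sum_{j\le k}|w_j|^\alpha\bar v_j$.
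\begin{itemize}
\item[\rm(i)] $\E[\Upsilon(tu_k)|\F_{k-1}]\le C|t|^\alpha\bar v_k$ for $|t|\le1$, and $|1-\phi_k(t)|\le C|t|^\alpha\bar v_k$ for all $t$.
\item[\rm(ii)] For a bounded stopping time $s$, and $\F_s$-measurable $z\ge1$ and $B>0$,
\[
\P\big(|M_k-M_s|\ge z\text{ and }Q_k-Q_s\le B\text{ for some }k>s\,\big|\,\F_s\big)\le CBz^{-\alpha}.
\]
\item[\rm(iii)] Fix $\beta>1/\alpha$. For $B\ge1$, with probability at least $1-CB^{1-\alpha\beta}$ we have $|M_k|\le(B\vee Q_k)^\beta$ for all $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta=\xi-m$. By (B), $1-\E\cos t\zeta\le C\kappa|t|^\alpha$ for small $t$. We have $1\wedge z^2\le C\int_0^1(1-\cos tz)\,dt$ and $|z|\wedge z^2\le C\sum_{j\ge0}2^j(1\wedge4^{-j}z^2)$. Since $\alpha>1$, it follows that
\begin{equation}\label{trunc}
\E\big[|t\zeta|\wedge|t\zeta|^2\big]\le C\kappa|t|^\alpha,
\end{equation}
first for small $t$ and then, with a larger $C$, for $|t|\le1$. The same holds for $\eta-\omega$ with $1$ in place of $\kappa$.

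The function $\Upsilon(z)$ is comparable to $|z|\wedge z^2$, and its first two derivatives are bounded. Hence $\Upsilon(z_0+z)\le\Upsilon(z_0)+\Upsilon'(z_0)z+C\Upsilon(z)$. For martingale differences $\Delta_j$ this gives
\begin{equation}\label{mart}
\E\Upsilon\Big(\sum_j\Delta_j\Big)\le C\sum_j\E\Upsilon(\Delta_j).
\end{equation}
The first bound in (i) follows. The second follows from $|e^{iz}-1-iz|\le C\Upsilon(z)$ if $|t|\le1$, and is trivial otherwise.

For (ii), set the weights to zero once the predictable quantity $Q_k-Q_s$ exceeds $B$. Then apply Doob's inequality to $\Upsilon((M_k-M_s)/z)$, and use (i) and \eqref{mart}. For (iii), apply (ii) with $2^{j+1}B$ in place of $B$ and $z=(2^jB)^\beta$, and sum over $j\ge0$.
\end{proof}

We also need a lower bound on the offspring noise. Assume (C1) and fix $K_0\ge1$ with $K_0\ge1/\omega_n$ for large $n$. There is $c_0>0$ such that
\begin{equation}\label{laplace}
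\log\E e^{-\theta(\xi-m)}\ge c_0\theta^\alpha,\qquad0\le\theta\le K_0.
\end{equation}
For small $\theta$ this follows from (B) and $e^{-z}-1+z\ge c(1-\cos z)$. It extends to $[0,K_0]$ because the left side is nondecreasing. Put $\vartheta_0=\theta$ and $\vartheta_{j+1}=-\log g(e^{-\vartheta_j})$. By Jensen's inequality and \eqref{laplace},
\begin{equation}\label{iteration}
\E e^{-\theta y_k}=\prod_{j<k}h(e^{-\vartheta_j})\ge\exp\Big\{-\omega\sum_{j<k}\vartheta_j\Big\},\qquad
\vartheta_{j+1}\le m\vartheta_j-c_0\vartheta_j^\alpha\ \text{ if }\vartheta_j\le K_0.
\end{equation}

Let $b(\ell)=\min\{\ell^\alpha,\ell/(1-m)^+\}$, with $1/0=\infty$, and $b_n=b(n)$. Note that $b_n\ge n$, and $b(\ell/J)\ge b(\ell)/J^2$ for $J\ge1$. We may assume that
\[
a=\lim_nn^{\alpha-1}d\quad\text{exists in }[-\infty,\infty].
\]
Let $\Gamma_K$ be the event that $d/2\le y_k/N_k\le2d$ for all $k\le n$ with $N_k\ge Kn^\alpha$.

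\begin{lemma}\label{paths}
Assume {\rm(C1)}, and let $s\le n$ be a stopping time.
\begin{itemize}
\item[\rm(i)] For $\delta>0$ and an $\F_s$-measurable integer $\ell\ge1$,
\[
\P\big(N_{s+\ell}-N_s\le\delta b(\ell)\,\big|\,\F_s\big)\le C(\delta+\ell^{1-\alpha}).
\]
In particular $b_n\lesssim N_{[r/2]}$.
\item[\rm(ii)] If $0<\theta\le1$ and $d\le c_0\theta^{\alpha-1}/2$, then
\[
\P\big(N_n-N_s\ge\theta^{-\alpha}\,\big|\,\F_s\big)\le C\theta(y_s+n-s).
\]
Moreover, $N_n\lesssim b_n$ if $a\le0$, or if $\alpha=2$ and $a<\infty$.
\item[\rm(iii)] If $a>0$, then $\lim_{K\to\infty}\liminf_n\P(\Gamma_K)=1$. If $a=\infty$, then w.h.p.\ $d/2\le y_k/N_k\le2d$ for all $r/2\le k\le n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may take $\delta<\omega/12$ and $\ell$ large. On the event in question, $\bar V_{s+\ell}-\bar V_s\le\ell+\delta\ell^\alpha$. By Lemma \ref{ineq}(ii), apart from conditional probability $C(\delta+\ell^{1-\alpha})$, we then have $|S_k-S_s|\le\omega\ell/8$ for $s\le k\le s+\ell$. For $\ell/2\le k-s\le\ell$, \eqref{identity} now gives
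\[
y_k\ge\omega\ell/2-\delta\ell-\omega\ell/8\ge\omega\ell/4.
\]
Hence $N_{s+\ell}-N_s\ge\omega\ell^2/12>\delta b(\ell)$, a contradiction.

(ii) By \eqref{laplace}, $\exp\{-\theta y_k-c_0\theta^\alpha N_k/2+\theta\omega k\}$ is a submartingale. Therefore
\[
\E\big[1-e^{-c_0\theta^\alpha(N_n-N_s)/2}\,\big|\,\F_s\big]\le\theta\big(y_s+\omega(n-s)\big),
\]
which gives the inequality. If $a\le0$, take $s=0$ and $\theta=\delta/n$ with $\delta$ arbitrarily small to get $N_n\lesssim n^\alpha$. If $\alpha=2$ and $a<\infty$, then $\E N_n\le Cn^2$. In all cases $\E N_n\le\omega n/(1-m)^+$.

(iii) If $Kn^{\alpha-1}d\ge4\omega$, then $\omega n\le dN_k/4$ whenever $N_k\ge Kn^\alpha$. Apply Lemma \ref{ineq}(ii) on each range $2^jKn^\alpha\le N_k<2^{j+1}Kn^\alpha$. It shows that $|S_k|\le dN_k/4$ for all these $k$, apart from probability $CK^{1-\alpha}(n^{\alpha-1}d)^{-\alpha}$. By \eqref{identity} the first claim follows. If $a=\infty$, we get $\P(\Gamma_K)\to1$ for every $K>0$, and (i) gives the second claim.
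\end{proof}

The next lemma says that, unless the growth is fast, no single generation carries a noticeable part of the noise.

\begin{lemma}\label{flat}
If $d\le n^{-(\alpha-1)/2}$, there is $c>0$ such that w.h.p.
\[
\max_{k\le s+1}\bar v_k\le n^{-c}\,\bar V_s\qquad\text{for all }r\le s\le n.
\]
Also $V_s\le C\bar V_s$ and $\max_{r\le s\le n}\bar V_s/V_s\lesssim1$.
\end{lemma}

\begin{proof}
If $m\le1$, apply Abel summation to $y_k=\sum_{j\le k}m^{k-j}(\omega+u_j)$. If $m>1$, use \eqref{identity}. In both cases, for $k\le s$,
\[
\bar v_{k+1}\le\Big(1+\kappa\omega\min\Big\{n,\frac1{(1-m)^+}\Big\}\Big)+d^+\bar V_s+2\max_{j\le s}|S_j|.
\]
Under (C2) the first term is bounded. Under (C1) it is at most $1+\omega n^{1-\alpha}b_n$, and $b_n\lesssim N_r$. Fix $\beta\in(1/\alpha,1)$. By Lemma \ref{ineq}(iii) with $B=r$, w.h.p.\ the last term is at most $2\bar V_s^\beta$ for all $s\ge r$. Since $\bar V_s\ge r$, the first assertion follows.

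The bound $V_s\le C\bar V_s$ is clear. Under (C1) we have $V_s\ge\gamma N_s$ and $n\lesssim N_r$. Under (C2) we have $V_s\ge\varpi r$ and $\E\bar V_n\le Cn$. This proves the last assertion.
\end{proof}

\begin{lemma}\label{measure}
Let $d\le n^{-(\alpha-1)/2}$, let $f_k\in[0,1]$ be predictable, and fix $K,\delta>0$. Then w.h.p.
\[
\Big|G_s^f(\theta)-c_\alpha\theta^\alpha\sum_{k\le s}f_k^\alpha v_k\Big|\le\delta\,\theta^\alpha\bar V_s
\]
for all $r\le s\le n$ and all $\theta$ with $\Lambda/K\le\theta^\alpha\bar V_s\le K\Lambda^2$.
\end{lemma}

\begin{proof}
By Markov's inequality and Lemma \ref{ineq}(i), w.h.p.\ $x_k\le e^{n^2}$ and $|u_k|\le n\bar v_k^{1/\alpha}$ for all $k\le n$. Work on this event and on that of Lemma \ref{flat}. For the pairs $(s,\theta)$ considered and $k\le s$, we have $\theta^\alpha\bar v_k\le K\Lambda^2n^{-c}\to0$. In particular $\theta\le1$ and $|\theta u_k|\le n$.

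The summands in $G^f_s(\theta)$ have the form
\[
\rho_k(\theta,p,q)=\rho\big(f_k(\theta u_k+px_k+q)\big),\qquad p\in\mathbb R,\ |q|\le n,
\]
and $p=q=0$ is allowed. Let $\pi_k(\theta,p,q)$ be the conditional mean given $\F_{k-1}$. We have $\rho(z)=\E_W[1-\cos Wz]$ with $W$ standard normal. Hence
\[
\pi_k(\theta,p,q)\ge\E_W\big[1-|\phi_k(W\theta f_k)|\big],\qquad
\pi_k(\theta,0,0)=\E_W\big[1-\mathrm{Re}\,\phi_k(W\theta f_k)\big].
\]
Use \eqref{phi} for bounded $W$ and Lemma \ref{ineq}(i) for large $|W|$. Both right sides then equal, uniformly,
\begin{equation}\label{mean}
c_\alpha\theta^\alpha f_k^\alpha v_k+o(\theta^\alpha\bar v_k).
\end{equation}

For fixed $(\theta,p,q)$ and real $z$, the process $\exp\{z\sum_{k\le s}\rho_k-(e^z-1)\sum_{k\le s}\pi_k\}$ is a supermartingale, since $0\le\rho_k\le1$. Let $\mathcal G=\{0\}\cup\{\pm(1+n^{-6})^j:|j|\le n^9\}$. Fix $\delta'\in(0,1)$ and take $z=\pm\delta'$. The maximal inequality and a union bound show that w.h.p.
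\begin{equation}\label{conc}
\Big|\sum_{k\le s}(\rho_k-\pi_k)\Big|\le\delta'\sum_{k\le s}\pi_k+\frac{28\log n}{\delta'}
\qquad\text{for all }s\text{ and all }(\theta,p,q)\in\mathcal G^3.
\end{equation}

Now round arbitrary $p,q$ towards zero to $p',q'\in\mathcal G$. Rounding $q$ changes $\rho_k$ by $O(n^{-5})$. If $|px_k|\le n^2$, rounding $p$ changes it by $O(n^{-4})$. If $|px_k|>n^2$, then $n^2/2\le|p'x_k|\le|px_k|$ while $|\theta u_k+q'|\le2n$, so rounding $p$ does not increase $\rho_k$. Thus
\[
\sum_{k\le s}\rho_k(\theta,p,q)\ge\sum_{k\le s}\rho_k(\theta,p',q')-1.
\]
Since $\log n=o(\Lambda)$ and $\delta'$ is arbitrary, \eqref{mean} and \eqref{conc} prove the lemma for $\theta\in\mathcal G$. For other $\theta$, apply this with $2K$ to the two neighboring grid points and use monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scalethm}]
By Lemmas \ref{flat} and \ref{measure} and the monotonicity of $G_s$, we have $c_\alpha\theta_{s,j}^\alpha V_s/\Lambda^j\pto1$ for $j=1,2$, uniformly in $r\le s\le n$. Hence, uniformly,
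\[
\log(\theta_{s,2}/\theta_{s,1})=\alpha^{-1}\log\Lambda+o_p(1),\qquad
\theta_{s,2}/\theta_{s,1}^2=(c_\alpha V_s)^{1/\alpha}(1+o_p(1)).
\]
As $\log\Lambda=2\lambda$, the theorem follows.
\end{proof}

We turn to Theorem \ref{main}. We may assume that each $\P(E_i)$ converges. Say that $E_i$ is \textit{relevant} if the limit is positive. We shall prove that, conditionally on a relevant $E_i$, for some constant $\nu\ge0$,
\begin{equation}\label{goal}
\Big(\frac{\hat m-m}{D_+},\ \frac{D_-}{D_+},\ \hat\alpha\Big)\dto(Z_\alpha-\nu Z'_\alpha,\ \nu,\ \alpha),\qquad D_+\lesssim R_n.
\end{equation}
Convergence in probability and the relation $\lesssim$ are preserved by such conditioning.

Suppose that $d>n^{-(\alpha-1)/2}$ along a subsequence. Then (C1) holds, $a=\infty$ and $d>n^{-1/2}$. Lemma \ref{paths}(iii) gives $y_r\ge\frac d2(1+d/2)^{r/2-1}>e^\Lambda$ w.h.p. Consequently, if $E_1$ or $E_2$ is relevant, then $d\le n^{-(\alpha-1)/2}$, so that Theorem \ref{scalethm} and Lemmas \ref{flat} and \ref{measure} apply.

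\begin{lemma}\label{one}
If $E_1$ is relevant, then \eqref{goal} holds given $E_1$.
\end{lemma}

\begin{proof}
\textit{Step 1: a law of large numbers.} Under (C1), $b_n^{1/\alpha}\lesssim\hat\sigma_r$. Relevance of $E_1$ then forces $b_n\le C(n/\lambda)^\alpha$. So $m<1$, and $\mu:=1/(1-m)=o(n^{\alpha-1})$. Under (C2) put $\mu=n$. In both cases let $U=n\kappa\mu$. Then
\[
\kappa\mu\ge1,\qquad\sum_{j\le n}m^j\le C\mu,\qquad\E\bar V_n\le CU=o(n^\alpha),
\]
and $c\mu\le\E y_k\le C\mu$ for $r/2\le k\le n$.

Let $F$ be a Lipschitz function, $I\subset[1,n]$ a deterministic interval, and $T=\sum_{k\in I}F(x_k/\mu)$. We claim that
\begin{equation}\label{lln}
(T-\E T)/n\pto0.
\end{equation}
Chains started from $y$ and $y+1$ can be coupled so that their difference after $i$ steps is nonnegative with mean $m^i$. Hence the increments of the martingale $\E[T|\F_j]$ have the form $\Delta_j=\Phi_j(y_j)-\E[\Phi_j(y_j)|\F_{j-1}]$, where $\Phi_j$ has Lipschitz constant at most $C\mu^{-1}\sum_{i\le n}m^i\le C$. Compare $u_j$ with a conditionally independent copy and use the convexity of $\Upsilon$. This gives
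\[
\E\Upsilon(\Delta_j/n)\le\E\Upsilon(Cu_j/n)\le Cn^{-\alpha}\E\bar v_j,
\]
and \eqref{lln} follows from \eqref{mart}.

In particular $N_n\asymp n\mu$, and along a subsequence $L/\mu\pto l>0$. For $\beta\in\{1,\alpha\}$, the functions $e^{-\beta z/l}$ and $ze^{-\beta z/l}$ are Lipschitz on $[0,\infty)$ and depend continuously on $l$ in the supremum norm. Along a further subsequence, each of
\begin{equation}\label{constants}
A_i/n,\qquad\bar x_i/\mu,\qquad V_r/U,\qquad\bar V_n/U,\qquad U^{-1}\sum_k(f^i_k)^\alpha v_k
\end{equation}
therefore converges in probability to a constant. Call the last limit $\beta_i$. The limit of $V_r/U$ and $\beta_2$ are positive by (C). The limit of $A_1/n$ is positive by Jensen's inequality.

\textit{Step 2: the two groups are separated.} We show that w.h.p.
\begin{equation}\label{gap}
\bar x_2-\bar x_1\ge c\mu.
\end{equation}
Assume first (C2). Since $e^{-x/L}$ decreases in $x$, $\bar x_1$ is at most the unweighted mean of $x_k$ over $(r,2r]$. Since $\E y_{k+1}-\E y_k\ge c$, \eqref{gap} follows from \eqref{lln}.

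Now assume (C1). Take $\theta=1/(\omega\mu)$ in \eqref{iteration} and put $\Sigma=\sum_{j\ge0}\vartheta_j$. Then $\vartheta_j\le m^j\theta\le K_0$, and summing the recursion gives
\[
\Sigma\le\mu\Big(\theta-c\sum_j\vartheta_j^2\Big).
\]
Suppose that $\Sigma\ge\theta\mu/2$. The terms with $j\ge2\mu$ contribute at most $e^{-2}\theta\mu$ to $\Sigma$. The other terms, at most $3\mu$ in number, thus contribute at least $\theta\mu/4$. By the Cauchy-Schwarz inequality, $\sum\vartheta_j^2\ge\theta^2\mu/48=\theta/(48\omega)$. So in every case $\omega\Sigma\le1-c$, and $\E e^{-\theta y_k}\ge e^{-1+c}$ for all $k$.

Since $\mu=o(n)$, the unweighted means of $x_k$ over $(0,r]$, $(r,2r]$ and $(2r,n]$ are all $\omega\mu(1+o_p(1))$. Put $z_k=x_k/L$ and let $\langle\cdot\rangle$ denote the average over $(r,2r]$. Then $\langle z\rangle\pto1$, and by \eqref{lln}, $\langle e^{-z}\rangle\ge e^{-1}+c$ w.h.p. For $z\ge0$ we have $(1-z)(e^{-z}-e^{-1})\ge(e^{-z}-e^{-1})^2$. Therefore
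\[
(1-\bar x_1/L)\langle e^{-z}\rangle=\langle(1-z)e^{-z}\rangle\ge\big(\langle e^{-z}\rangle-e^{-1}\big)^2+o_p(1).
\]
As $\bar x_2/L\pto1$, this proves \eqref{gap}.

\textit{Step 3: the limit.} Let $T_i=U^{-1/\alpha}\sum_kf^i_ku_k$. The mean $\omega$ cancels in $\hat m$, and
\[
\hat m-m=\frac{U^{1/\alpha}}{\bar x_2-\bar x_1}\Big(\frac{T_2}{A_2}-\frac{T_1}{A_1}\Big).
\]
By Lemma \ref{stable} and the Cram\'er-Wold device, $(T_1,T_2)\dto(\beta_1^{1/\alpha}Z'_\alpha,\beta_2^{1/\alpha}Z_\alpha)$ given $E_1$. Next, $c_\alpha\theta_{r,1}^\alpha V_r/\Lambda\pto1$ and $\bar V_n\asymp V_r$. Lemma \ref{measure} gives $G_n^{f^i}(\theta_{r,1})/\Lambda=\beta_iU/V_r+o_p(1)$, so that
\[
D_i=\frac{U^{1/\alpha}\big(\beta_i^{1/\alpha}+o_p(1)\big)}{A_i(\bar x_2-\bar x_1)}.
\]
Now \eqref{goal} follows from \eqref{constants}, \eqref{gap} and $U^{1/\alpha}/(n\mu)\asymp R_n$.
\end{proof}

\begin{lemma}\label{omega}
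Assume {\rm(C1)} and $|d|\le n^{-c}$. Then $|\tilde\omega-\omega|\lesssim(\log n)^{-1/6}$.
\end{lemma}

\begin{proof}
Let $A=\sum_{k\le n_0}(1+x_k)^{-1}\ge1$ and $M=\sum_{k\le n_0}u_k/(1+x_k)$. Then $|\tilde\omega-\omega|\le|M|/A+|d|n_0$. The last term is at most $n^{-c/2}$. In particular $m^j\to1$ uniformly in $j\le n_0$.

If $\alpha=2$, Lemma \ref{ineq}(iii) gives $|M|\lesssim A^{2/3}$. Moreover
\[
\Big(\sum_{k\le n_0}\frac1k\Big)^2\le A\sum_{k\le n_0}\frac{1+x_k}{k^2},
\]
and the last sum has mean $O(\log n_0)$. Hence $\log n_0\lesssim A$, which gives the result.

If $\alpha<2$, Lemma \ref{ineq}(ii) gives $|M|\lesssim n_0^{1/\alpha}$. Take $\theta\le1/2$ in \eqref{iteration} and put $z_j=m^{-j}\vartheta_j$. For $j<n_0$ we have $z_{j+1}\le z_j-c_0z_j^\alpha/2$, so
\[
\sum_{j<n_0}z_j\le C\sum_{j<n_0}(z_j-z_{j+1})z_j^{1-\alpha}\le C\int_0^\theta z^{1-\alpha}dz.
\]
Thus $\E e^{-\theta y_k}\ge\exp(-C\theta^{2-\alpha})$, and the variables $y_k$, $k\le n_0$, are tight uniformly in $k$ and $n$. For large $K$, by Markov's inequality, at least half of the $x_k$ are at most $K$ with probability close to one. Hence $n_0\lesssim A$, and $|M|/A\lesssim n_0^{1/\alpha-1}$.
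\end{proof}

\begin{lemma}\label{two}
If $E_2$ is relevant, then \eqref{goal} holds given $E_2$, with $\nu=0$.
\end{lemma}

\begin{proof}
Under (C2) we would have $\hat\sigma_r\lesssim n^{1/\alpha}$, so (C1) holds. If $m<1$, then $\hat\sigma_r^\alpha\lesssim n/(1-m)$. Relevance of $E_2$ therefore implies
\begin{equation}\label{large}
b_n\ge c(n/\lambda)^\alpha,\qquad|d|\le n^{-c},\qquad(n/\lambda)^\alpha\lesssim N_r.
\end{equation}
In particular $n/N_r\pto0$, and $V_s/(\gamma N_s)\pto1$ uniformly in $r\le s\le n$.

\textit{Step 1: when a stage stops.} Consider a stage $(s,t]$ of length $\ell=t-s$. Let $k^*$ be the first index at which the indicator in \eqref{weights} vanishes, and put $e^*=e_{k^*}$. If there is no such index, put $e^*=\infty$. Let $2\le J\le\ell$ and $q=[\ell/J]\ge\ell/(2J)$. On $(t-2q,t-q]$ we have $(J/2)^3\le e_k\le J^3$. So $e^*\le J^3$ whenever $(J/2)^3(N_{t-q}-N_{t-2q})>N_s$. This yields two criteria.
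\begin{itemize}
\item[(a)] If $J^{1/2}b(\ell)>32N_s$, then $\P(e^*>J^3|\F_s)\le C(J^{-1/2}+q^{1-\alpha})$. This follows from Lemma \ref{paths}(i) at time $t-2q$ with $\delta=J^{-1/2}$.
\item[(b)] On $\Gamma_K\cap\{N_s\ge Kn^\alpha\}$, if $J^2d\ell>32$, then $e^*\le J^3$. Indeed, there $x_k\ge dN_s/2$ for $s<k\le n$.
\end{itemize}

Fix a large $K\ge1$. If $a\le0$, discard the event $\{N_n>Kb_n\}$. If $a>0$, discard the complement of $\Gamma_K$; in this case $b_n=n^\alpha$ and $d\ge cn^{1-\alpha}$. By Lemma \ref{paths}, the discarded probability is asymptotically as small as we wish. We let $K\to\infty$ at the end.

In the first stage $\ell=r$. If $N_r\le Kb_n$, criterion (a) applies for all large constants $J$. If $N_r>Kb_n$, then $a>0$ and $d\ell\ge c$, so (b) applies. Thus
\begin{equation}\label{first}
e^*\lesssim1\quad\text{in the first stage}.
\end{equation}

\textit{Step 2: the second stage when $N_{\tau-1}>Kb_n$.} Here $a>0$, $\ell=n-\tau$, and $d/2\le y_k/N_k\le2d$ for $\tau-1\le k\le n$. By \eqref{tau}, $\ell\le2/d$. Hence $N_n\le(1+2d)^\ell N_\tau\le e^4N_\tau$.

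If $\tau=2r$, then $\ell\ge n/2$. Otherwise a condition in \eqref{tau} fails at $\tau-1$. Then $\ell+1>1/(2d)$ or $\ell+1>\sqrt{N_{\tau-1}}\ge n^{\alpha-1}$. Since $d\to0$, in all cases $d\ell\ge c$. By (b),
\begin{equation}\label{growing}
e^*\le C\quad\text{and}\quad N_n\le e^4N_\tau.
\end{equation}

\textit{Step 3: the second stage when $N_{\tau-1}\le Kb_n$.} We show that on this event
\begin{equation}\label{quiet}
e^*\le\lambda^{27}\ \text{ w.h.p.}\quad\text{and}\quad N_n\lesssim N_r.
\end{equation}
Suppose that $\ell<n/\lambda^2$. For $n-n/\lambda\le k<\tau$ the second condition in \eqref{tau} holds, so the first fails. That is, $N_{k+1}>N_k(n-k+1)/(n-k)$. Multiplying these inequalities gives $N_{\tau-1}\ge\lambda N_r/2$, whence $N_r\le2Kb_n/\lambda$. This has vanishing probability, so we may assume $\ell\ge n/\lambda^2$. Then $b(\ell)\ge b_n/\lambda^4$. By Lemma \ref{flat}, w.h.p.\ $N_\tau\le2N_{\tau-1}\le2Kb_n$. Criterion (a) with $J=\lambda^9$ gives the first part of \eqref{quiet}.

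For the second part it suffices to show $N_n\lesssim b_n$. If $a\le0$, or if $\alpha=2$ and $a<\infty$, this is Lemma \ref{paths}(ii). If $a=\infty$, Lemma \ref{paths}(iii) gives $N_{2r-1}/N_r\ge(1+d/2)^{r-1}\to\infty$ w.h.p., so the present event has vanishing probability. There remains the case $\alpha<2$, $0<a<\infty$. By \eqref{tau},
\[
\ell\le\max\big(n/\lambda,\sqrt{2Kn^\alpha}\big)=o(n),\qquad y_\tau\le N_\tau/\ell\le2K\lambda^2n^{\alpha-1}=o(n).
\]
Apply Lemma \ref{paths}(ii) with $s=\tau$ and $\theta=C/n$, where $C$ is large. It gives $N_n-N_\tau\le n^\alpha$ w.h.p., and \eqref{quiet} is proved.

\textit{Step 4: the limit.} By \eqref{first}--\eqref{quiet}, w.h.p.\ $e^*\le\lambda^{27}$ in both stages. Since $e_k\ge1$, we have $N_{k^*-1}\le2N_s$. Lemma \ref{flat} then gives $e^*x_{k^*}\le3\lambda^{27}n^{-c}N_s$ w.h.p. Hence in each stage
\begin{equation}\label{spent}
N_s^{-1}\sum_{s<k<k^*}e_kx_k\pto1.
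\end{equation}
For $s<k<k^*$ we have $0\le\log e_k\le27\log\lambda$. So Theorem \ref{scalethm} shows that $w_k^\alpha=(1+o_p(1))e_k/(\gamma N_s)$, uniformly in these $k$. By \eqref{large}, $\max_kw_k\lesssim\lambda^{28}/n$. Summing over both stages, we get
\[
\sum_kw_k^\alpha\gamma x_k\pto2,\qquad\sum_kw_k^\alpha\pto0,\qquad\sum_kw_k\lesssim\lambda^{28}.
\]
The weights are predictable. By Lemmas \ref{stable} and \ref{omega}, given $E_2$,
\[
(\hat m-m)\sum_kw_kx_k=\sum_kw_ku_k-(\tilde\omega-\omega)\sum_kw_k\dto2^{1/\alpha}Z_\alpha.
\]

Finally, by \eqref{spent} a stage contributes at least $(1+o_p(1))N_s/(e^*\hat\sigma_s)$ to $\sum w_kx_k$. Use the second stage in the case \eqref{growing}, and the first stage in the case \eqref{quiet}. This gives $N_n^{1-1/\alpha}\lesssim\sum w_kx_k$, that is, $D_+\lesssim R_n$.
\end{proof}

\begin{lemma}\label{three}
If $E_3$ is relevant, then \eqref{goal} holds given $E_3$, with $\nu=0$.
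\end{lemma}

\begin{proof}
We have $ce^\Lambda\le\E y_r\le\omega r(1\vee m)^r$. So $r\log m\ge\Lambda/2$, and (C1) holds. By Lemma \ref{ineq}(i), apart from probability $Cn^{1+2\alpha}e^{-(\alpha-1)\Lambda}\to0$, we have $|u_k|\le n^{-2}x_k$ for all $k\le n$ with $x_k\ge e^\Lambda/2$. For such $k$, $y_k=mx_k(1+O(n^{-2}))$.

Work on $E_3$, and let $k_0\le r$ be the first time at which $y_k>e^\Lambda$. By induction, w.h.p.
\begin{equation}\label{growth}
y_k=y_{k_0}m^{k-k_0}(1+O(1/n)),\qquad k_0\le k\le n.
\end{equation}
Hence $N'$ is asymptotically equivalent to the $\F_r$-measurable variable $\hat N=y_r\sum_{0\le j<n-r}m^j$. Since $N_r\le2ry_r$, it is also equivalent to $N_n$. Apply Lemma \ref{stable} with $w_k=(\gamma\hat N)^{-1/\alpha}$. As $n=o(\hat N^{1/\alpha})$, we obtain
\begin{equation}\label{harris}
(\hat m-m)N'/(\gamma N')^{1/\alpha}\dto Z_\alpha.
\end{equation}

Put $\zeta_k=u_k/(\gamma x_k)^{1/\alpha}$. By \eqref{phi} and \eqref{growth}, its conditional characteristic function tends to $e^{-\psi}$, uniformly in $r<k\le n$. Apply the law of large numbers for bounded martingale differences, first to the factor containing $\zeta_{k+r}$ and then to the other one:
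\[
\frac1r\sum_{r<k\le2r}e^{it\zeta_k+it'\zeta_{k+r}}\pto e^{-\psi(t)-\psi(t')}.
\]
Thus the empirical law of the pairs $(\zeta_k,\zeta_{k+r})$ converges weakly, in probability, to the law of $(Z_\alpha,Z'_\alpha)$. The same holds with $\hat u_k$ in place of $u_k$. Indeed, $x_k/N'\le Cm^{-r}$ for $r<k\le3r$, so by \eqref{harris},
\[
\max_{r<k\le3r}|\hat u_k-u_k|/x_k^{1/\alpha}\lesssim e^{-\Lambda/\alpha}+m^{-r(1-1/\alpha)}\to0.
\]

The unique median of $|Z'_\alpha/Z_\alpha|$ is $1$. Therefore $\med_k|\hat u_{k+r}/\hat u_k|=m^{r/\alpha}(1+o_p(1))$, and
\[
(1/\hat\alpha-1/\alpha)\,r\log m\pto0.
\]
Since $0\le\log(N'/x_k)\le\log(2n)+n\log m\le Cr\log m$, we may replace $\hat\alpha$ by $\alpha$ in $D_+$ at the cost of a factor $1+o_p(1)$. So $D_+N'/(\gamma N')^{1/\alpha}\pto1$. With \eqref{harris} this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{one}, \ref{two} and \ref{three}, \eqref{goal} holds given each relevant event. The law of $Z_\alpha-\nu Z'_\alpha$ is continuous and depends weakly continuously on $(\alpha,\nu)\in(1,2]\times[0,\infty)$. Hence $z\mapsto F_n(D_+z)$ converges uniformly, in probability, to its distribution function. It follows that $F_n(\hat m-m)$ is asymptotically uniform and $|C_n|\lesssim D_+$. The other assertions are contained in \eqref{goal}. As all of them hold given each relevant event, they hold unconditionally.
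\end{proof}

\begin{proof}[Proof of Corollary \ref{normal}]
By Example \ref{ex1}, every sequence in $\mathcal K$ has an admissible subsequence with $\alpha=2$. Along a further subsequence \eqref{goal} holds, and $(Z_2-\nu Z'_2)/\sqrt{1+\nu^2}$ is standard normal. So $(\hat m-m)/D\dto Z_2$ and $D\sqrt{N_n}\lesssim1$. Since the sequence was arbitrary, both statements are uniform over $\mathcal K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We first find constants $B_n$ with $N_n\asymp B_n$. Under (C2), \eqref{lln} gives $B_n=n^2$. Under (C1) with $\limsup nd<\infty$, Lemma \ref{paths}(i),(ii) give $B_n=b_n$. For a fixed supercritical process take $B_n=m^n$. Here we use the theorem of Seneta \cite{S70}: if $m>1$, $\E[\xi\log^+\xi]<\infty$ and $0<\omega<\infty$, then $y_n/m^n$ has an almost sure limit in $(0,\infty)$.

There remains the case $\alpha=2$, $nd\to\infty$. Put $B_n=m^n/d^2$, so that $\E N_n\le CB_n$. Let $\ell=\lceil J/d\rceil$ with $J$ large. By Lemma \ref{paths}(i), apart from probability $CJ^{-1/2}$, there is a first time $s\le\ell$ with $y_s\ge J^{1/2}/d$. By \eqref{trunc}, $\mathrm{var}\,\xi\le C$. The number of descendants at time $n-1$ of these $y_s$ individuals therefore has conditional mean $y_sm^{n-1-s}$ and squared coefficient of variation at most $C/(dy_s)\le CJ^{-1/2}$. Since $m^\ell\le Ce^J$, Chebyshev's inequality gives $m^n/d\lesssim y_{n-1}$. By Lemma \ref{paths}(iii), $B_n\lesssim N_n$.

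Now put $z_n=(\kappa B_n)^{1/\alpha}\to\infty$, $\zeta=\xi-m$ and $H=(-1)\vee(\zeta/z_n)\wedge1$. Keep the immigration law, and define a new offspring law by the density
\[
1+\delta_n^{1/2}(H-\E H)
\]
with respect to the old one. Mark the new model by a prime. By \eqref{trunc}, $\E H^2\le C/B_n$. Moreover
\[
\Delta_n:=m'-m=\delta_n^{1/2}z_n\,\E\big[|\zeta/z_n|\wedge|\zeta/z_n|^2\big]\asymp\delta_n^{1/2}z_n/B_n.
\]
Here the upper bound is \eqref{trunc}. The lower bound follows from (B), $\gamma>0$ and $1-\cos z\le2(|z|\wedge z^2)$. In particular $\Delta_n=o(\kappa)$ and $\Delta_n\asymp\delta_n^{1/2}R_n$.

The new sequence is admissible. Indeed, by \eqref{trunc} the change of law alters $\E[e^{it\zeta}-1-it\zeta]$ by $O(\delta_n^{1/2}\kappa|t|^\alpha)$. Hence, as $t\to0$,
\[
\log\E'e^{it(\zeta-\Delta_n)}-\log\E e^{it\zeta}
=O\big(\delta_n^{1/2}\kappa|t|^\alpha+t^2\Delta_n^2+\kappa^2|t|^{2\alpha}\big)=o(\kappa|t|^\alpha).
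\]

List the offspring variables generation by generation. The observations are then a function of the immigration variables and of the first $N_n$ terms of an i.i.d.\ sequence. For fixed $K$, the $\chi^2$-divergence between the two laws of the first $[KB_n]$ terms is at most $(1+C\delta_n/B_n)^{KB_n}-1\to0$. Since $N_n\lesssim B_n$, the total variation distance between the two laws of the observations tends to zero.

Under the original model, $C'_n$ therefore contains both $m$ and $m'$ with probability at least $1-2\eps-o(1)$. On that event $|C'_n|\ge\Delta_n$. As $\Delta_n>\delta_nR_n$ w.h.p., the theorem follows.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{B21} Barczy, M., Basrak, B., Kevei, P., Pap, G. and Planini\'c, H. (2021). Statistical inference of subcritical strongly stationary Galton-Watson processes with regularly varying immigration. \textit{Stochastic Process. Appl.} \textbf{132}, 33--75.

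\bibitem{BC24} Barreto-Souza, W. and Chan, N.H. (2024). Nearly unstable integer-valued ARCH process and unit root testing. \textit{Scand. J. Statist.} \textbf{51}, 402--424.

\bibitem{DS95} Datta, S. and Sriram, T.N. (1995). A modified bootstrap for branching processes with immigration. \textit{Stochastic Process. Appl.} \textbf{56}, 275--294.

\bibitem{H21} Hadad, V., Hirshberg, D.A., Zhan, R., Wager, S. and Athey, S. (2021). Confidence intervals for policy evaluation in adaptive experiments. \textit{Proc. Natl. Acad. Sci. USA} \textbf{118}, e2014602118.

\bibitem{H48} Harris, T.E. (1948). Branching processes. \textit{Ann. Math. Statist.} \textbf{19}, 474--494.

\bibitem{HS72} Heyde, C.C. and Seneta, E. (1972). Estimation theory for growth and immigration rates in a multiplicative process. \textit{J. Appl. Probab.} \textbf{9}, 235--256.

\bibitem{HS74} Heyde, C.C. and Seneta, E. (1974). Notes on ``Estimation theory for growth and immigration rates in a multiplicative process''. \textit{J. Appl. Probab.} \textbf{11}, 572--577.

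\bibitem{I05} Isp\'any, M., Pap, G. and van Zuijlen, M.C.A. (2005). Fluctuation limit of branching processes with immigration and estimation of the means. \textit{Adv. Appl. Probab.} \textbf{37}, 523--538.

\bibitem{LS83} Lai, T.L. and Siegmund, D. (1983). Fixed accuracy estimation of an autoregressive parameter. \textit{Ann. Statist.} \textbf{11}, 478--485.

\bibitem{L26a} Lu, Y. (2026). Estimation of the intercept parameter in integrated Galton-Watson processes. arXiv:2601.06317.

\bibitem{L26b} Lu, Y. (2026). Drift inference for unit-root Galton-Watson processes with immigration. arXiv:2609.17999.

\bibitem{M09} Ma, C. (2009). A fluctuation limit theorem of branching processes with immigration and statistical applications. arXiv:0906.2586.

\bibitem{MP22} Magdalinos, T. and Petrova, K. (2022). Uniform and distribution-free inference with general autoregressive processes. Working paper.

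\bibitem{M07} Mikusheva, A. (2007). Uniform inference in autoregressive models. \textit{Econometrica} \textbf{75}, 1411--1452.

\bibitem{QR02} Qi, Y. and Reeves, J. (2002). On sequential estimation for branching processes with immigration. \textit{Stochastic Process. Appl.} \textbf{100}, 41--51.

\bibitem{RW86} Rosi\'nski, J. and Woyczy\'nski, W.A. (1986). On It\^o stochastic integration with respect to $p$-stable motion: inner clock, integrability of sample paths, double and multiple integrals. \textit{Ann. Probab.} \textbf{14}, 271--286.

\bibitem{RY84} Rousseeuw, P. and Yohai, V. (1984). Robust regression by means of S-estimators. \textit{Lecture Notes in Statistics} \textbf{26}, Springer, 256--272.

\bibitem{S70} Seneta, E. (1970). On the supercritical Galton-Watson process with immigration. \textit{Math. Biosci.} \textbf{7}, 9--14.

\bibitem{S94} Sriram, T.N. (1994). Invalidity of bootstrap for critical branching processes with immigration. \textit{Ann. Statist.} \textbf{22}, 1013--1023.

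\bibitem{SBH91} Sriram, T.N., Basawa, I.V. and Huggins, R.M. (1991). Sequential estimation for branching processes with immigration. \textit{Ann. Statist.} \textbf{19}, 2232--2243.

\bibitem{W40} Wald, A. (1940). The fitting of straight lines if both variables are subject to error. \textit{Ann. Math. Statist.} \textbf{11}, 284--300.

\bibitem{WW90} Wei, C.Z. and Winnicki, J. (1990). Estimation of the means in the branching process with immigration. \textit{Ann. Statist.} \textbf{18}, 1757--1773.

\bibitem{W78} Weissman, I. (1978). Estimation of parameters and large quantiles based on the $k$ largest observations. \textit{J. Amer. Statist. Assoc.} \textbf{73}, 812--815.

\end{thebibliography}

\end{document}
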